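\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Open Problem}

\newcommand{\AC}{\mathcal{AC}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Short proofs for the acquaintance time of random geometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{random geometric graphs, acquaintance time, routing via matchings}
\subjclass{05C80, 05C57, 68R10}

\begin{abstract}
In this paper, we give a short proof of the theorem of M\"uller and Pra\l{}at that the random geometric graph $\G(n,r)$ has acquaintance time $\Theta(r^{-2})$ with high probability whenever $\pi nr^2-\ln n\to\infty$. The proof treats all radii at once and needs no description of the sparse parts of the graph. In its place we use the fact that swapping once along every edge of a tree permutes the agents in a single cycle. We also give a short proof of their second theorem, that the percolated graph $\G(n,r,p)$ has acquaintance time $\Theta(r^{-2}p^{-1}\ln n)$ with high probability when $pnr^2\ge n^{1/2+\eps}$ and $p<1-\eps$.
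\end{abstract}

\maketitle

\section{Introduction and statement of results}

In this paper, we revisit a process on graphs due to Benjamini, Shinkar and Tsur~\cite{BST}. Each vertex of a finite connected graph $G=(V,E)$ holds one \emph{agent}. A \emph{round} consists of picking a matching and exchanging the two agents on each of its edges. Two agents are \emph{acquainted} once they have stood on adjacent vertices, either at the start or after some round. The \emph{acquaintance time} $\AC(G)$ is the least number of rounds in which all pairs can be acquainted. A single placement of the agents accounts for only $|E|$ pairs, so
\begin{equation}\label{eq:count}
(\AC(G)+1)\,|E|\ \ge\ \binom{|V|}{2}.
\end{equation}
Angel and Shinkar~\cite{AS} showed that $\AC(G)\le 20\Delta(G)|V|$. Binomial random graphs were treated by Kinnersley, Mitsche and Pra\l{}at~\cite{KMP} and by Dudek and Pra\l{}at~\cite{DP}.

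A \emph{geometric graph} of radius $r$ has a finite subset of the plane as its vertex set, and joins two points when they are at most $r$ apart. We write $\G(n,r)$ for this graph on $n$ independent uniform points of $[0,1]^2$, and $\G(n,r,p)$ for the subgraph in which each edge is kept independently with probability $p$. Both $r$ and $p$ may depend on $n$, and $r<\sqrt2$ throughout. An event holds \emph{with high probability} (w.h.p.) if its probability tends to one as $n\to\infty$. Penrose~\cite{Pen} proved that the least radius $\rho_n$ at which $\G(n,r)$ is connected satisfies
\begin{equation}\label{eq:penrose}
\Prob(\pi n\rho_n^2-\ln n\le x)\to e^{-e^{-x}}\qquad\text{for every real }x.
\end{equation}
In particular, $\G(n,r)$ is w.h.p.\ connected if $\pi nr^2-\ln n\to\infty$. We give new proofs of the two theorems of M\"uller and Pra\l{}at~\cite{MP}.

\begin{theorem}[\cite{MP}]\label{thm:main}
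If $\pi nr^2-\ln n\to\infty$, then w.h.p.\ $\AC(\G(n,r))=\Theta(r^{-2})$, unless the graph is complete.
\end{theorem}

The last clause is tacit in~\cite{MP}. It is needed because a complete graph has acquaintance time zero. It is irrelevant when $r$ stays bounded away from $\sqrt2$, since w.h.p.\ there are points near opposite corners.

\begin{theorem}[\cite{MP}]\label{thm:perc}
Fix $\eps>0$. If $p<1-\eps$ and $pnr^2\ge n^{1/2+\eps}$, then w.h.p.\ $\AC(\G(n,r,p))=\Theta(r^{-2}p^{-1}\ln n)$.
\end{theorem}

The hard part of~\cite{MP} is the upper bound in Theorem~\ref{thm:main} near the connectivity threshold. There the agents in sparse regions are brought to dense regions in a bounded number of rounds. This requires an adaptation of the structure theory of~\cite{BDFMS}, with its safe, risky and dangerous points and well-separated obstructions. It also requires a Poisson computation showing that every obstruction has nearly as many exits as vertices.

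Our starting point is that there is no hurry, since order $r^{-2}$ rounds are available. A crude argument finds a high power of a path that misses far fewer than $r^{-2}$ vertices (Lemma~\ref{lem:chain}), and on such a subgraph the agents are easily acquainted. We then rotate all agents around a spanning tree for a random time of order $r^{-2}$, after which any given agent is very unlikely to be on a missed vertex. A bounded number of repetitions acquaints everyone (Lemma~\ref{lem:rotate}). It does not matter how the missed vertices are attached to the rest. We thus need no structure theory, no Poissonization, no division into dense and sparse cases, and no appeal to the Angel--Shinkar theorem. The only results quoted for Theorem~\ref{thm:main} are Chernoff's bounds and the connectivity of the graph, without which $\AC$ is undefined.

The same power of a path gives the upper bound in Theorem~\ref{thm:perc}, with no need for an estimate on the acquaintance time of binomial random graphs. For the lower bound we keep the union bound of~\cite{KMP,MP}, and replace their edge exposure process by an inequality of Finner~\cite{Fin}.

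Several ingredients come from earlier work. The odd--even strategy on a path appears in~\cite{AS,KMP}, and agents are moved in teams in~\cite{MP}. Routing agents in batches onto a convenient subgraph is used in~\cite{BST,DP,KMP}. Walking around a spanning tree of dense cells is the usual way to build long cycles and their powers in geometric graphs~\cite{BBKMW,DMP,EH}, and we connect these cells by a block argument of the kind familiar in percolation. The fact about transpositions along a tree is due to D\'enes~\cite{Den}. Our main contribution is its use in Lemma~\ref{lem:rotate}.

\section{Preliminaries}

We assume that $n$ is large wherever necessary. \emph{Time $s$} means the moment after $s$ rounds. We use Chernoff's bounds in the following form; see~\cite[Theorem~2.1 and Corollary~2.4]{JLR}.

\begin{lemma}\label{lem:chernoff}
Let $Z$ be binomial with mean $\lambda$. Then $\Prob(Z\le(1-\delta)\lambda)\le e^{-\delta^2\lambda/2}$ for $0<\delta<1$, and $\Prob(Z\ge x)\le e^{-x}$ for $x\ge7\lambda$.
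\end{lemma}

Suppose that the vertices of a graph are partitioned into sets $B_1,\dots,B_{\ell+1}$, the last one possibly empty, and that $M_i$ is a perfect matching between $B_i$ and $B_{i+1}$ for $1\le i<\ell$. In round $s$, the \emph{odd--even strategy} swaps along all those $M_i$ with $i\equiv s\pmod 2$. The agents on $B_{\ell+1}$ never move. We call them \emph{idle} and the others \emph{active}.

\begin{lemma}\label{lem:oddeven}
The odd--even strategy has the following properties.
\begin{enumerate}
\item In any $2\ell$ consecutive times, an active agent is in each of $B_1,\dots,B_\ell$ exactly twice.
\item Any two agents, not both idle, are in the same set or in consecutive sets at some time $s<2\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
An active agent shuttles between $B_1$ and $B_\ell$, waiting for one round at each end. Define $f:\mathbb Z_{2\ell}\to\{1,\dots,\ell\}$ by $f(i)=f(1-i)=i$ for $1\le i\le\ell$. Label an active agent starting in $B_i$ by whichever of $i$ and $1-i$ is odd. An agent with label $x$ is then in $B_{f(x+s)}$ at time $s$. This gives (1), and also (2) when one of the agents is idle. For active agents with labels $x$ and $y$, the sum $x+y$ is even, so some $0\le s<\ell$ satisfies $y+s=-(x+s)$ in $\mathbb Z_{2\ell}$. Then $f(y+s)=f(x+s+1)$, which differs from $f(x+s)$ by at most one.
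\end{proof}

For a positive integer $t$, a \emph{$t$-chain} is a sequence of distinct vertices in which any two terms fewer than $2t$ places apart are adjacent.

\begin{corollary}\label{cor:chain}
If a $t$-chain contains all vertices of $G$, then $\AC(G)\le2|V(G)|/t$.
\end{corollary}

\begin{proof}
Let $\ell=\lfloor |V(G)|/t\rfloor$. If $\ell=0$, then $G$ is complete. Otherwise cut the chain into intervals $B_1,\dots,B_\ell$ of size $t$ and a remainder $B_{\ell+1}$. Each $B_i\cup B_{i+1}$ is a clique, so the matchings $M_i$ exist, and by Lemma~\ref{lem:oddeven}(2) all pairs are acquainted within $2\ell$ rounds.
\end{proof}

\section{The proof of the lower bound in Theorem~\ref{thm:main}}

As in~\cite{MP}, we count edges. Suppose that $\pi nr^2\ge\ln n$. Given the position of a vertex, its degree is binomial with mean at most $\pi nr^2$, and so exceeds $7\pi nr^2$ with probability at most $n^{-7}$. Hence
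\begin{equation}\label{eq:edges}
|E(\G(n,r))|\le \tfrac72\pi n^2r^2\le 25r^2\binom n2\qquad\text{w.h.p.}
\end{equation}
By~\eqref{eq:count}, $\AC(\G(n,r))+1\ge r^{-2}/25$. If the graph is not complete, its acquaintance time is at least one, and therefore at least $r^{-2}/50$. \qed

\section{The proof of the upper bound in Theorem~\ref{thm:main}}

\subsection{A few vertices can be ignored}

The following lemma holds for every set of points.

\begin{lemma}\label{lem:rotate}
Let $G$ be a connected geometric graph on $n$ vertices, and let $S$ be a set of vertices such that $G-S$ is connected. If $K\le n$ and $j$ are positive integers with $(2|S|/K)^j\le n^{-2}$, then
\[
\AC(G)\le j\,\bigl(6K+\AC(G-S)\bigr).
\]
\end{lemma}

\begin{proof}
Let $T$ be a spanning tree of $G$ of least total length. As is well known, its degrees are at most six. Indeed, if two edges $uv,uw$ of $T$ with $\|u-v\|\le\|u-w\|$ formed an angle below $60^\circ$, then $\|v-w\|<\|u-w\|$, and replacing $uw$ by $vw$ would give a shorter spanning tree of $G$. Colouring the edges greedily outwards from a root, we split $T$ into six matchings.

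Playing these six matchings in turn sends the agent on each vertex $v$ to a vertex $\sigma(v)$. The permutation $\sigma$ is a product of transpositions, one for each edge of $T$, and we claim that it is a single $n$-cycle. Multiply the transpositions one at a time, recalling that a transposition of elements of two different cycles merges those cycles. Each new edge joins two components of the forest of edges used before it. So, by induction, the cycles of each partial product are the components of the corresponding forest. The last forest is $T$, which proves the claim.

Now perform $j$ phases. In each phase, choose $i\in\{1,\dots,K\}$ uniformly and independently of the past, apply $\sigma$ exactly $i$ times, and then play an optimal strategy for $G-S$. A phase takes at most $6K+\AC(G-S)$ rounds.

For every $v$ the vertices $\sigma(v),\dots,\sigma^K(v)$ are distinct. So, wherever an agent begins a phase, the rotation leaves it on $S$ with probability at most $|S|/K$. Two agents that are both left outside $S$ are acquainted by the end of the phase. The expected number of pairs that are never acquainted is therefore at most $\binom n2(2|S|/K)^j<1$, and some outcome of the choices acquaints all pairs.
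\end{proof}

\subsection{A chain through almost all vertices}

Assume that $nr^2\ge\frac14\ln n$, and set
\[
L=1000,\qquad m=L\left\lceil\frac{3}{Lr}\right\rceil,\qquad \mu=\frac{n}{m^2},\qquad t=\left\lfloor\frac{\mu}{16}\right\rfloor .
\]
Then $3/r\le m\le 3/r+L\le7\sqrt{n/\ln n}$. Consequently,
\begin{equation}\label{eq:param}
m=\Theta(1/r),\qquad \mu\ge\tfrac1{49}\ln n,\qquad t=\Theta(\mu)=\Theta(nr^2).
\end{equation}

\begin{lemma}\label{lem:chain}
W.h.p.\ $\G(n,r)$ has a $t$-chain that misses at most $\frac12m^2e^{-\mu/10}$ vertices.
\end{lemma}

\begin{proof}
Divide the unit square into $m^2$ square \emph{cells} of side $1/m$, and group these into disjoint \emph{blocks} of $L\times L$ cells. Call a cell \emph{bad} if it holds fewer than $\mu/2$ points. We need two estimates.

First, w.h.p.\ every block has fewer than $L/2=500$ bad cells. Indeed, if $500$ given cells are all bad, then their union holds less than half of its expected $500\mu$ points. By Lemma~\ref{lem:chernoff} this has probability at most $e^{-500\mu/8}\le n^{-5/4}$, and there are only $O(m^2)=O(n)$ ways to choose $500$ cells in a common block.

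Second, let $Y$ count the points whose block contains a bad cell. Given the position of one point, the number of other points in any fixed cell is binomial with mean $(1-1/n)\mu$. So that cell is bad with probability at most $e^{-(1-o(1))\mu/8}\le e^{-\mu/9}$. Hence
\[
\E Y\le nL^2e^{-\mu/9}=L^2m^2\mu e^{-\mu/9}=o\bigl(m^2e^{-\mu/10}\bigr),
\]
and w.h.p.\ $Y\le\frac12m^2e^{-\mu/10}$ by Markov's inequality.

Assume that both estimates hold. Call a row or column of a block \emph{clean} if none of its $L$ cells is bad. Let $\Gamma$ be the graph on the cells that lie in a clean row or column, two cells being adjacent if they share a side. In each block, more than half of the rows and more than half of the columns are clean, and every clean row meets every clean column. Two blocks that share a side have, by the pigeonhole principle, a clean row or column running through both. Thus $\Gamma$ is connected. It includes every block that has no bad cell, so at most $Y$ points lie outside its cells.

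Walk around a spanning tree of $\Gamma$, crossing each edge once in each direction, and omit the final step. Each cell is visited as many times as its degree in the tree, that is, between one and four times. The cell holds at least $\mu/2\ge8t$ points, so we can partition them into groups of size at least $2t$, one for each visit. List the points group by group, in the order of the walk. Two points fewer than $2t$ places apart are in the same group or in consecutive groups. Their cells therefore coincide or share a side, and their distance is at most $\sqrt5/m\le r$. So the list is a $t$-chain.
\end{proof}

\subsection{Completing the proof}

W.h.p.\ $G=\G(n,r)$ is connected and has a chain as in Lemma~\ref{lem:chain}. Let $S$ be the set of vertices that the chain misses, and take $K=m^2\le n$ and $j=1000$. By~\eqref{eq:param}, we have $(2|S|/K)^j\le e^{-100\mu}\le n^{-2}$. Lemma~\ref{lem:rotate} and Corollary~\ref{cor:chain} now give
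\[
\AC(G)\le1000\,(6m^2+2n/t)=O(r^{-2}).
\]
This proves Theorem~\ref{thm:main}. \qed

\section{The proof of the lower bound in Theorem~\ref{thm:perc}}

We use the following case of Finner's inequality, and include its standard proof.

\begin{lemma}[\cite{Fin}]\label{lem:finner}
Let $f_1,\dots,f_N$ be nonnegative functions of finitely many independent coin tosses, such that each toss affects at most $k$ of the functions. Then $\E\prod_q f_q^{1/k}\le\prod_q(\E f_q)^{1/k}$.
\end{lemma}

\begin{proof}
Let $\E_1$ denote the average over the first toss alone. H\"older's inequality, applied to the at most $k$ factors that depend on this toss, gives $\E_1\prod_q f_q^{1/k}\le\prod_q(\E_1f_q)^{1/k}$. The functions $\E_1f_q$ satisfy the hypothesis with one toss fewer, so we are done by induction.
\end{proof}

Write $N=\binom n2$ and condition on $H=\G(n,r)$. By~\eqref{eq:edges}, we may assume that $|E(H)|\le25r^2N$. Set
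\[
k=\left\lfloor\frac{\eps^2\ln n}{25pr^2}\right\rfloor ,
\]
so that $k=\Theta(r^{-2}p^{-1}\ln n)$ and $k\le n^{1/2-\eps}\ln n$.

Fix any $k$ placements of the agents on the vertices. For a pair $q$ of agents, let $E_q$ be the set of edges of $H$ that $q$ occupies in at least one of these placements. Each edge lies in at most $k$ of the sets $E_q$, so their average size is at most $25r^2k\le\eps^2p^{-1}\ln n$. Since $1-p\ge e^{-p/(1-p)}\ge e^{-p/\eps}$, convexity gives
\[
\sum_q(1-p)^{|E_q|}\ge Nn^{-\eps}.
\]
Apply Lemma~\ref{lem:finner} with $f_q$ the indicator that some edge of $E_q$ is kept. The probability that our placements acquaint all pairs is at most
\[
\prod_q\bigl(1-(1-p)^{|E_q|}\bigr)^{1/k}\le\exp\bigl(-Nn^{-\eps}/k\bigr).
\]
There are at most $\exp(kn\ln n)$ choices for the placements, and $k^2n\ln n\le n^{2-2\eps}\ln^3n=o(Nn^{-\eps})$. So w.h.p.\ no choice acquaints all pairs, and at least $k$ rounds are needed. \qed

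\section{The proof of the upper bound in Theorem~\ref{thm:perc}}

We run the odd--even strategy with shorter intervals, so that agents pass one another slowly and have many chances to meet.

Now $\mu=\Omega(\sqrt n)$, so by Lemma~\ref{lem:chain} w.h.p.\ $H=\G(n,r)$ has a $t$-chain through all its vertices. Condition on such an $H$. Let $G_1$ and $G_2$ be independent subgraphs of $H$, each keeping the edges independently with probability $p/2$. As $1-(1-p/2)^2\le p$, we may assume that $G_1\cup G_2\subseteq\G(n,r,p)$. Following~\cite{KMP}, we move the agents in $G_1$ and acquaint them in $G_2$. Set
\[
h=\lceil24p^{-1}\ln n\rceil,\qquad w=\lfloor t/h\rfloor,\qquad \ell=\lfloor n/w\rfloor .
\]
We have $pt/h=\Theta(p^2nr^2/\ln n)$ and $p^2nr^2=(pnr^2)^2/(nr^2)\ge n^{2\eps}/2$, so $pw\ge n^\eps$. Also $hw\le t\le n$, so $h\le\ell$. Cut the chain into intervals $B_1,\dots,B_\ell$ of size $w$ and a remainder $B_{\ell+1}$. Consecutive intervals are completely joined in $H$.

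We first check that w.h.p., for every $i\le\ell$, the graph $G_1$ has a matching $M_i$ between $B_i$ and $B_{i+1}$ that covers $B_{i+1}$. For this purpose we may pad $B_{\ell+1}$ to size $w$ with dummy vertices, joined to $B_\ell$ at random in the same way. By Hall's theorem, if there is no perfect matching between $B_i$ and $B_{i+1}$, then they have subsets of sizes $a$ and $w+1-a$, in some order, with no edge between them, where $1\le a\le(w+1)/2$. The probability of this is at most
\[
2\sum_{1\le a\le(w+1)/2}\binom wa\binom w{a-1}e^{-paw/4}\le2\sum_{a\ge1}\bigl(w^2e^{-pw/4}\bigr)^a=o(1/n),
\]
which suffices for a union bound over $i$.

Run the odd--even strategy for $3\ell$ rounds, swap along $M_\ell$, and run it again for $3\ell$ rounds. This strategy does not depend on $G_2$, and its length is
\[
6\ell+1=O(nh/t)=O(r^{-2}p^{-1}\ln n).
\]

Fix two agents. No agent is idle in both runs, so we can choose a run in which the first agent is active. Let $s$ be the time in that run given by Lemma~\ref{lem:oddeven}(2). At each of the $h$ times $s,\dots,s+h-1$, the indices of the intervals holding the two agents differ by at most $2h-1$. The agents are then fewer than $2hw\le2t$ places apart, so they occupy an edge of $H$. By Lemma~\ref{lem:oddeven}(1), the first agent is on any given vertex at most twice during these times, so the pair occupies any given edge at most four times. It therefore occupies at least $h/4$ different edges of $H$. The probability that none of them is in $G_2$ is at most $e^{-ph/8}\le n^{-3}$. A union bound over the pairs completes the proof of Theorem~\ref{thm:perc}. \qed

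\section{Conclusion and further work}

The connectivity threshold entered the proof of Theorem~\ref{thm:main} only through the hypothesis of Lemma~\ref{lem:rotate} that $G$ is connected. The argument therefore applies at the very moment the graph becomes connected. Indeed, by~\eqref{eq:penrose}, w.h.p.\ $\frac14\ln n\le n\rho_n^2\le\ln n$. Taking the chain at the smaller of these two radii and the edge count~\eqref{eq:edges} at the larger, we find that w.h.p.\ $\AC(\G(n,\rho_n))=\Theta(n/\ln n)$.

Besides their two theorems, M\"uller and Pra\l{}at show that the upper bound in Theorem~\ref{thm:perc} persists down to $pnr^2\ge C\ln n$ for a large constant $C$. We have not reproved this supplement, as our intervals are too short to be matched in that range. Nor does Lemma~\ref{lem:finner} extend the range of the lower bound, so we leave the following question from~\cite{MP} unanswered.

\begin{problem}
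What is the order of $\AC(\G(n,r,p))$ when $C\ln n\le pnr^2\le n^{1/2+o(1)}$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AS} O.~Angel and I.~Shinkar, A tight upper bound on acquaintance time of graphs, arXiv:1307.6029.

\bibitem{BBKMW} J.~Balogh, B.~Bollob\'as, M.~Krivelevich, T.~M\"uller and M.~Walters, Hamilton cycles in random geometric graphs, \emph{Ann. Appl. Probab.} \textbf{21} (2011), 1053--1072.

\bibitem{BST} I.~Benjamini, I.~Shinkar and G.~Tsur, Acquaintance time of a graph, \emph{SIAM J. Discrete Math.} \textbf{28} (2014), 767--785.

\bibitem{BDFMS} A.~Beveridge, A.~Dudek, A.~Frieze, T.~M\"uller and M.~Stojakovi\'c, Maker-Breaker games on random geometric graphs, \emph{Random Structures Algorithms} \textbf{45} (2014), 553--607.

\bibitem{Den} J.~D\'enes, The representation of a permutation as the product of a minimal number of transpositions, and its connection with the theory of graphs, \emph{Publ. Math. Inst. Hungar. Acad. Sci.} \textbf{4} (1959), 63--71.

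\bibitem{DMP} J.~D\'iaz, D.~Mitsche and X.~P\'erez, Sharp threshold for Hamiltonicity of random geometric graphs, \emph{SIAM J. Discrete Math.} \textbf{21} (2007), 57--65.

\bibitem{DP} A.~Dudek and P.~Pra\l{}at, Acquaintance time of random graphs near connectivity threshold, arXiv:1405.3252.

\bibitem{EH} A.~Espuny D\'iaz and J.~Hyde, Powers of Hamilton cycles in dense graphs perturbed by a random geometric graph, arXiv:2205.08971.

\bibitem{Fin} H.~Finner, A generalization of H\"older's inequality and some probability inequalities, \emph{Ann. Probab.} \textbf{20} (1992), 1893--1901.

\bibitem{JLR} S.~Janson, T.~\L{}uczak and A.~Ruci\'nski, \emph{Random Graphs}, Wiley, New York, 2000.

\bibitem{KMP} W.~B.~Kinnersley, D.~Mitsche and P.~Pra\l{}at, A note on the acquaintance time of random graphs, \emph{Electron. J. Combin.} \textbf{20}(3) (2013), P52.

\bibitem{MP} T.~M\"uller and P.~Pra\l{}at, The acquaintance time of (percolated) random geometric graphs, \emph{European J. Combin.} \textbf{48} (2015), 198--214; arXiv:1312.7170.

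\bibitem{Pen} M.~D.~Penrose, The longest edge of the random minimal spanning tree, \emph{Ann. Appl. Probab.} \textbf{7} (1997), 340--361.

\end{thebibliography}

\end{document}
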